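\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Omegabar}{\overline\Omega}
\newcommand{\dOmega}{{\partial\Omega}}

\title[A-priori bounds and radial solutions]{A-priori bounds for quasilinear problems are decided by the radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the positive superlinear nonlinearities $f$ for which the positive solutions of
\[
-\Delta_mu=\lambda f(u)\quad\mbox{in }\Omega\subset\R^N,\qquad u=0\quad\mbox{on }\dOmega,
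\]
are a-priori bounded when $\lambda$ stays away from $0$. Let $R(t)$ be the first zero of the radial solution of $-\Delta_mU=f(U)$ with $U(0)=t$. If $R(t)\to0$ as $t\to+\infty$, the bound holds in every smooth bounded convex domain and, when $m=N$, in every smooth bounded domain. Here $1<m<\infty$, and no upper bound, monotonicity or asymptotic behaviour is imposed on $f$ at infinity. If $m\geq N$, or if $f$ is Sobolev subcritical, the condition is also necessary, so that a-priori bounds hold in all these domains exactly when they hold in the ball. The proof uses no blow-up analysis and rests on a comparison of gradients with radial solutions. We apply the result to critical and almost critical nonlinearities, and obtain a Liouville theorem by the same method.
\end{abstract}

\maketitle

\section{Introduction and main results}

Degree theory and continuation methods for superlinear elliptic equations require a bound in $L^\infty$ which is common to all solutions. We study such bounds for the problem
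\begin{equation}\label{P}
\begin{cases}
-\Delta_mu=\lambda f(u),\quad u>0\quad&\mbox{in }\Omega,\\
u=0&\mbox{on }\dOmega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\geq2$, $1<m<\infty$, $\lambda>0$ and $\Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$. We write $m'=\frac m{m-1}$ and, if $m<N$, $m^*=\frac{Nm}{N-m}$.

For $m=2$, after the work of Brezis and Turner \cite{BT}, two methods became standard. The blow-up argument of Gidas and Spruck \cite{GS} applies when $f$ is asymptotic to a subcritical power. De Figueiredo, Lions and Nussbaum \cite{dFLN} combined moving planes with the Poho\v zaev identity. In convex domains they treated subcritical $f$ under an additional inequality between $tf(t)$ and the primitive of $f$. Castro and Pardo \cite{CP} reached some nonlinearities within a logarithm of the critical power. When $f(t)/t^{2^*-1}$ is nonincreasing, the Kelvin transform gives further information, see \cite{LZ}.

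For $1<m<N$, subcritical powers were studied in \cite{AC,Ruiz,Zou}, the last paper relying on the Liouville theorem of Serrin and Zou \cite{SZ}. In strictly convex domains, Damascelli and Pardo \cite{DP} covered $f(t)=t^{m^*-1}/\log^\alpha(e+t)$ for $\alpha>\frac m{N-m}$.

In the critical dimension $m=N$ the natural growth is exponential. Building on Brezis and Merle \cite{BM} and on Lorca, Ruf and Ubilla \cite{LRU}, Romani \cite{Ro} proved a-priori bounds in strictly convex domains when $f'/f$ has a finite limit at infinity. For $N=2$ and $f(t)=te^{t^2}$, compactness under an energy bound is due to Druet and Thizy \cite{DT}, and the energy bound was recently proved in simply connected domains \cite{HWZ,CLPZ}. For the fine blow-up analysis of $f(t)=e^t$ in higher dimension, see \cite{EL}.

Each of these results concerns a particular class of nonlinearities. The question behind them, and the starting point of \cite{Ro}, is how large this class can be. We answer it with a condition which is both necessary and sufficient, and which is the same for all $m$ and $N$.

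\medskip
We make the following assumptions:
\begin{enumerate}[{A}1)]
\item $f$ is continuous on $[0,+\infty)$, and positive and locally Lipschitz on $(0,+\infty)$;
\item $f(t)/t^{m-1}\to+\infty$ as $t\to+\infty$;
\item there is $L\geq1$ such that $f(s)\leq Lf(t)$ for $0\leq s\leq t\leq1$.
\end{enumerate}
Assumption (A3) only concerns the origin. It holds if $f(0)>0$, or if near $0$ the function $f$ is nondecreasing or comparable to a power. A \emph{solution} of \eqref{P} is a weak solution in $W^{1,m}_0(\Omega)\cap L^\infty(\Omega)$. It belongs to $C^{1,\alpha}(\Omegabar)$ by \cite{Lieb}. We recall that boundedness of a single weak solution is automatic when $f$ has at most critical growth.

\begin{defn}
For $t>0$ let $U_t$ be the radial solution of $-\Delta_mU=f(U)$ with $U(0)=t$, and let $R(t)\in(0,+\infty]$ be its first zero. A smooth bounded domain $\Omega\subset\R^N$ is \emph{admissible} if it is convex, or if $m=N$.
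\end{defn}

\begin{thm}\label{main}
Let $f$ satisfy (A1)--(A3), and consider the following statements.
\begin{enumerate}[(a)]
\item $R(t)\to0$ as $t\to+\infty$.
\item For every admissible $\Omega$ and every $\lambda_0>0$ there is $C>0$ such that $\|u\|_{L^\infty(\Omega)}\leq C$ for all solutions of \eqref{P} with $\lambda\geq\lambda_0$.
\item The same holds for the radial solutions in the unit ball.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). The three statements are equivalent provided $R(t)<+\infty$ for some arbitrarily large values of $t$. This is the case if $m\geq N$, or if $f(0)>0$, or if $m<N$ and $f(t)=o(t^{m^*-1})$ as $t\to+\infty$.
\end{thm}

The proviso only excludes the situation in which no ball carries a large radial solution, so that (c) is trivially true. For monotone $f$ the bound is explicit, with a constant that does not depend on $f$.

\begin{thm}\label{quant}
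For every admissible $\Omega$ there is $c=c(\Omega,m)>0$ with the following property. If $f$ is nondecreasing and satisfies (A1), and if $\liminf_{t\to+\infty}R(t)=0$, then every solution of \eqref{P} satisfies
\[
\|u\|_{L^\infty(\Omega)}\leq\sup\big\{t>0\,:\,R(t)\geq c\,\lambda^{1/m}\big\}.
\]
\end{thm}

Condition (a) concerns an ordinary differential equation and is usually easy to test. We give two samples. In the first one, $F(t):=\int_0^tf$ and $G(t):=m^*F(t)-tf(t)$.

\begin{cor}\label{corS}
Let $m<N$ and let $f$ satisfy (A1), (A2), and $f(s)\leq Lf(t)$ for all $0\leq s\leq t$. Suppose that $f(t)/t^{m^*-1}$ is nonincreasing and not constant. Then (b) holds in each of the following cases:
\begin{enumerate}[(i)]
\item $N>m^2$;
\item $N=m^2$ and $\int_1^\infty G(s)s^{-m-1}ds=+\infty$;
\item $N<m^2$ and $G(t)/t^{m^*-m'}\to+\infty$ as $t\to+\infty$.
\end{enumerate}
In particular, (b) holds for $f(t)=t^{m^*-1}/\log^\alpha(e+t)$ with any $\alpha>0$. For $f(t)=t^{m^*-1}+t^{q-1}$ with $m\leq q<m^*$, it holds if and only if $N\geq m^2$ or $q>m^*-m'$.
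\end{cor}

Thus the restriction on $\alpha$ in \cite{DP} can be dropped. Moreover, one obtains compactness for the quasilinear Brezis--Nirenberg problem in convex domains, with no assumption on the energy.

\begin{cor}\label{corN}
Let $m=N$, let $f$ satisfy (A1)--(A3), and let $\gamma(t)$ be the larger of $2/t$ and $\operatorname{ess\,sup}_{[t/2,t]}f'/f$. Suppose that, as $t\to+\infty$,
\[
\mbox{either}\quad\gamma(t)\to0\qquad\mbox{or}\quad\gamma(t)^{N-1}f(t)\,e^{-t\gamma(t)/N'}\to+\infty.
\]
Then (b) holds.
\end{cor}

\begin{remark}
Corollary \ref{corN} applies whenever $f'/f$ has a finite limit, as in \cite{Ro}, and it needs no convexity. It also applies to $e^{t^\alpha}$ for $0<\alpha\leq N'$ and to $t^{1/(N-1)}e^{t^{N'}}$. On the other hand, in Section \ref{SecCounter} we construct $f$ with $e^t\leq f(t)\leq e^{3t}$ and $f'/f$ bounded for which the a-priori bound fails. Hence condition (a) cannot be replaced by a restriction on the size of $f$.
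\end{remark}

Let us describe the proof. Each $U_t$ traces a curve $(U_t,|U_t'|)$ in the plane, and we compare these curves with the image of the map $(u,|\nabla u|)$ on an interior subdomain. By (a), the curve lies above this image when $t$ is large. We decrease $t$ until there is contact. A strong maximum principle shows that contact also occurs at the boundary of the subdomain, where $u$ is controlled by reflection arguments. This bounds $R(t)$ from below, hence $t$ from above, while $t\geq\max u$.

Maximum principles for functions of $u$ and $|\nabla u|$ are classical \cite{We,Mo,CGS}. The comparison of $|\nabla u|$ with the slope of a one-dimensional model at the same level was used for eigenfunctions by Kr\"oger \cite{Kr} and Bakry--Qian \cite{BQ}, and for the $m$-Laplacian by Valtorta \cite{Va}. See also \cite{AX}, and the pseudo-radial functions of \cite{ABM}. Our contribution is to sweep with the whole family of radial solutions. This requires neither a sign condition on $f'$ nor an ordering of the curves, and it yields the exact condition for a-priori bounds. The boundary analysis follows \cite{dFLN}, and the estimates for radial solutions in Section \ref{SecODE} are of the kind introduced by Atkinson and Peletier \cite{AP1,AP2}, see also \cite{KP}. We do not treat nonlinearities depending on $x$, nor nonconvex domains when $m\neq N$.

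\medskip
Section \ref{SecPrel} contains the facts we need on radial solutions and on the behaviour near $\dOmega$. Theorems \ref{main} and \ref{quant} are proved in Section \ref{SecMain}, and the corollaries in Section \ref{SecODE}. Section \ref{SecLiouville} extends the method to entire solutions, and Section \ref{SecCounter} is devoted to the counterexample.

\section{Preliminary estimates}\label{SecPrel}

From now on $f$ satisfies (A1). We denote by $n$ the outer unit normal to $\dOmega$ and by $d(x)$ the distance of $x$ from $\dOmega$. We first recall some known results.

\begin{lem}[\cite{DiB,Tolk}]\label{reg}
If $-\Delta_mv=h$ weakly in $B_{2r}$ and $|v|+|h|\leq K$, then $\|v\|_{C^{1,\alpha}(B_r)}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $N,m,r,K$.
\end{lem}

\begin{lem}[\cite{DS}]\label{DSlem}
Let $u$ be a solution of \eqref{P}.
\begin{enumerate}[(i)]
\item Let $\omega$ be a unit vector and $\tau_0\in\R$. Suppose that, for every $\tau\geq\tau_0$, the hyperplane $\{x\cdot\omega=\tau\}$ is nowhere orthogonal to $\dOmega$ and the reflection across it maps $\Omegabar\cap\{x\cdot\omega>\tau\}$ into $\Omega$. Then $\nabla u\cdot\omega\leq0$ in $\Omega\cap\{x\cdot\omega>\tau_0\}$.
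\item The set $\{\nabla u=0\}$ has measure zero.
\item If $m\geq2$, for every $\varepsilon>0$ there is $\kappa>0$ such that
\[
\int_\Omega w^2\leq\varepsilon\int_\Omega|\nabla u|^{m-2}|\nabla w|^2
\]
for all Lipschitz functions $w$ with $w=0$ on $\dOmega$ and $|\{w\neq0\}|\leq\kappa$.
\end{enumerate}
\end{lem}

If $u>0$ is a $C^1$ solution of $-\Delta_mu=\lambda f(u)$ in a ball $B_r$, Picone's inequality \cite{AH} gives $\lambda\int f(u)u^{1-m}\varphi^m\leq\int|\nabla\varphi|^m$ for $0\leq\varphi\in C_c^\infty(B_r)$. Hence
\begin{equation}\label{picone}
\lambda f(u(z))\leq C(N,m)\,r^{-m}u(z)^{m-1}\qquad\mbox{for some }z\in B_r.
\end{equation}
Near a point where $\nabla u\neq0$ the equation is uniformly elliptic and $f(u)$ is Lipschitz. There $u$ is of class $C^2$ and $W^{3,p}$ for all $p<\infty$, by linear theory \cite[Theorem 9.19]{GT}.

\subsection{Radial solutions}
Write $U=U_t$ and $k=|U'|^{m-1}$. The radial equation reads
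\begin{equation}\label{ode}
U'=-k^{\frac1{m-1}},\qquad k(r)=r\int_0^1\tau^{N-1}f(U(r\tau))\,d\tau,\qquad U(0)=t.
\end{equation}
Since $f$ is positive and Lipschitz near $t$, the contraction principle gives a unique local solution. It extends to $[0,R(t))$. The set $\{(t,r):0\leq r<R(t)\}$ is relatively open, and $U_t(r)$, $U_t'(r)$ are continuous on it. Moreover $U'<0$ for $r>0$, and
\begin{equation}\label{k}
k'+\frac{N-1}rk=f(U),\qquad k'(r)\to\frac{f(t)}N\quad\mbox{as }r\to0.
\end{equation}
In particular $r^{N-1}k$ is increasing. If $R(t)=+\infty$ and $f(U)$ were bounded away from $0$, we would have $k\to+\infty$, which contradicts $U>0$. Therefore $U_t$ always maps $[0,R(t))$ bijectively onto $(0,t]$. We define
\[
W(t,s):=\big|U_t'\big(U_t^{-1}(s)\big)\big|,\qquad0<s\leq t.
\]
This function is continuous in $(t,s)$ and vanishes exactly when $s=t$.

The map $R:(0,+\infty)\to(0,+\infty]$ is continuous. Lower semicontinuity follows from the openness just mentioned. Let $R(t)<+\infty$. By the monotonicity of $r^{N-1}k$ there is $c>0$ such that, for $\tau$ near $t$, we have $|U_\tau'|\geq c$ on $[R(t)/2,R(t)+1]$ as long as $U_\tau>0$. Since $U_t(r)\to0$ as $r\to R(t)$, this gives upper semicontinuity. Finally, replacing $f$ by $\lambda f$ replaces $R$ by $\lambda^{-1/m}R$.

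\begin{lem}\label{survive}
Let $0<s\leq t$ and $K\geq1$. If $W(t,s)\leq Ks$ and $f\leq(Ks)^{m-1}$ on $[0,s]$, then $R(t)\geq c_K:=2^{-1/(m-1)}K^{-1}$.
\end{lem}

\begin{proof}
Let $r_0=U_t^{-1}(s)$. We may assume $R(t)\leq1$. By \eqref{k} we have $k'\leq f(U)$, so $k\leq2(Ks)^{m-1}$ on $[r_0,R(t))$. Hence $s=\int_{r_0}^{R(t)}|U'|\leq2^{1/(m-1)}Ks\,R(t)$.
\end{proof}

\subsection{Estimates near the boundary}

\begin{lem}\label{mono}
Let $\Omega$ be admissible. There is $\vartheta=\vartheta(\Omega)\in(0,1)$ such that every solution of \eqref{P} satisfies
\[
\nabla u\cdot e\geq0\quad\mbox{in }\Omega\cap B_\vartheta(\xi)\qquad\mbox{whenever }\xi\in\dOmega\mbox{ and }|e+n(\xi)|\leq\vartheta.
\]
\end{lem}

\begin{proof}
\emph{Convex domains.} For $|\omega|=1$ let $H(\omega)=\max_{\Omegabar}x\cdot\omega$. If $z\in\dOmega$ and $z\cdot\omega=H(\omega)$, then $n(z)=\omega$. By compactness there is $\varepsilon>0$, independent of $\omega$, such that $n\cdot\omega>0$ on $\dOmega\cap\{z\cdot\omega\geq H(\omega)-2\varepsilon\}$. A segment with direction $-\omega$ cannot leave $\Omega$ through this set. So Lemma \ref{DSlem}(i) applies with $\tau_0=H(\omega)-\varepsilon$. By convexity $\xi\cdot n(\xi)=H(n(\xi))$. Thus $x\cdot\omega>\tau_0$ when $x$ is close to $\xi$ and $\omega=-e/|e|$ is close to $n(\xi)$, uniformly in $\xi$.

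\emph{The case $m=N$.} We use inversions. Fix $r_1>0$ such that $\Omega$ has an exterior tangent ball of radius $2r_1$ at each boundary point. The closed ball of radius $r_1$ centred at $y_\xi:=\xi+r_1n(\xi)$ meets $\Omegabar$ only at $\xi$. By compactness there is $\varepsilon\in(0,r_1/10)$, independent of $\xi$, such that
\begin{equation}\label{trans}
n(z)\cdot(z-y)<0\qquad\mbox{if }|y-y_\xi|\leq\varepsilon,\ z\in\dOmega,\ |z-y|\leq r_1+4\varepsilon.
\end{equation}
Fix such a point $y$. For $0<\varrho\leq r_1+\varepsilon$ and $x\in\Sigma_\varrho:=\Omega\cap B_\varrho(y)$ put $x^\varrho=y+\varrho^2(x-y)/|x-y|^2$. Since $|x-y|\geq r_1-\varepsilon$, we have $|x^\varrho-y|\leq r_1+4\varepsilon$. By \eqref{trans} the segment $[x,x^\varrho]$ lies in $\Omega$. By conformal invariance, $u_\varrho(x):=u(x^\varrho)$ satisfies
\begin{equation}\label{inv}
-\Delta_Nu_\varrho=\Big(\frac\varrho{|x-y|}\Big)^{2N}\lambda f(u_\varrho)>\lambda f(u_\varrho)\quad\mbox{in }\Sigma_\varrho,\qquad u_\varrho\geq u\quad\mbox{on }\partial\Sigma_\varrho.
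\end{equation}
By Hopf's lemma \cite{Vaz} and \eqref{trans}, there is $\eta>0$ such that $(x-y)\cdot\nabla u>0$ wherever $u\leq\eta$ and $|x-y|\leq r_1+4\varepsilon$. Following the segment from $x^\varrho$ back to $x$, we see that $u(x)>u_\varrho(x)$ forces $u_\varrho(x)\geq\eta$. Now test the two equations with $w=(u-u_\varrho)^+$, extended by zero. Since $f$ is Lipschitz on $[\eta,\max u]$,
\[
\int|\nabla u|^{N-2}|\nabla w|^2\leq C\int w^2,
\]
with $C$ independent of $\varrho$. By Lemma \ref{DSlem}(iii) there is $\kappa>0$, independent of $\varrho$, such that $w\equiv0$ as soon as $|\{w>0\}|\leq\kappa$.

The set of $\varrho\in(0,r_1+\varepsilon]$ for which $u\leq u_\varrho$ in $\Sigma_\varrho$ is closed and contains all small $\varrho$. Let $\varrho$ belong to it. At a point of $\Sigma_\varrho$ with $u=u_\varrho$ and $\nabla u\neq0$ we would have $-\Delta_Nu\geq-\Delta_Nu_\varrho$, against \eqref{inv}. By Lemma \ref{DSlem}(ii), $u<u_\varrho$ almost everywhere in $\Sigma_\varrho$. Hence $|\Sigma_{\varrho'}\cap\{u>u_{\varrho'}\}|\leq\kappa$ for $\varrho'$ near $\varrho$, and our set is also open. It is therefore the whole interval, which gives $(x-y)\cdot\nabla u\geq0$ in $\Sigma_{r_1+\varepsilon}$. For $|x-\xi|<\varepsilon/2$ and $|e+n(\xi)|\leq\varepsilon/(2r_1)$ we may take $y=x-r_1e$, and the claim follows.
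\end{proof}

\begin{prop}\label{bdry}
Let $\Omega$ be admissible. There are $\delta,\Lambda>0$, depending only on $\Omega$ and $m$, with the following properties. Every solution of \eqref{P} attains its maximum in $\{d>\delta\}$. Moreover, for every $x\in\Omega$ with $d(x)=\delta$ there is $b>0$ such that
\begin{equation}\label{b}
u\leq b\quad\mbox{in }B_{\vartheta\delta/2}(x),\qquad b\leq\Lambda u(x),\qquad\lambda f(b)\leq\Lambda b^{m-1}.
\end{equation}
\end{prop}

\begin{proof}
For $\xi\in\dOmega$ and $j=1,2,3$ let $x_j=\xi-j\delta n(\xi)$ and $B^j=B_{\vartheta\delta/2}(x_j)$. Choose $\delta$ so small that $B_{3\delta}(x_3)\subset\Omega\cap B_\vartheta(\xi)$ for all $\xi$. By Lemma \ref{mono}, $u$ is nondecreasing along $[\xi,x_3]$, which proves the first assertion. The same lemma gives
\[
\sup_{B^1}u\leq\inf_{B^2}u,\qquad\sup_{B^2}u\leq\inf_{B^3}u.
\]
If $d(x)=\delta$, then $x=x_1$ for some $\xi$. Comparison with a radial $m$-harmonic function in the annulus $B_{3\delta}(x_3)\setminus B^3$ yields $u(x)\geq c\inf_{B^3}u$. It remains to take $b=u(z)$, where $z\in B^2$ is given by \eqref{picone}.
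\end{proof}

\section{Uniform bounds inside the domain}\label{SecMain}

The core of the proof is the following strong maximum principle.

\begin{lem}\label{smp}
Let $D\subset\R^N$ be open and connected, and let $u\in C^1(D)$ be a weak solution of $-\Delta_mu=f(u)$ such that
\[
0<u\leq t\quad\mbox{and}\quad|\nabla u|\leq W(t,u)\qquad\mbox{in }D.
\]
If $|\nabla u|=W(t,u)$ at one point of $D$, then this equality holds in all of $D$.
\end{lem}

\begin{proof}
The set where equality holds is closed in $D$, so it suffices to show that it is open. Let $x_0$ belong to it. Write $U=U_t$ and
\[
\rho:=U^{-1}(u).
\]
The function $\rho$ is continuous. On $\{\rho>0\}=\{u<t\}$ it is of class $C^1$, and $|\nabla\rho|\leq1$.

\emph{Case 1: $u(x_0)<t$.} Then $\nabla u(x_0)\neq0$. We work in a small ball around $x_0$, where $\rho$ and $|\nabla\rho|$ are bounded away from $0$. By \eqref{ode} and \eqref{k}, $k'$ and $U''$ are locally Lipschitz on $(0,R(t))$. Hence $\rho\in C^2\cap W^{3,p}$ for all $p<\infty$. The equation for $u$ becomes
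\[
k(\rho)\Delta_m\rho+k'(\rho)|\nabla\rho|^m=f(U(\rho)),
\]
that is, by \eqref{k},
\begin{equation}\label{rho}
\Delta_m\rho=\frac{N-1}\rho+\frac{k'(\rho)}{k(\rho)}\big(1-|\nabla\rho|^m\big).
\end{equation}
Set $w=\frac12(|\nabla\rho|^2-1)$ and $e=\nabla\rho/|\nabla\rho|$. Then $w\leq0=w(x_0)$ and $\nabla w=D^2\rho\,\nabla\rho$. Dividing \eqref{rho} by $|\nabla\rho|^{m-2}=(1+2w)^{(m-2)/2}$, we find
\begin{equation}\label{rho2}
\Delta\rho+(m-2)\frac{\nabla\rho\cdot\nabla w}{|\nabla\rho|^2}=\frac{N-1}\rho+a(x)w,
\end{equation}
with a Lipschitz function $a$. Let $\mathcal E$ denote any term bounded by a constant times $|w|+|\nabla w|$. We differentiate \eqref{rho2} along $\nabla\rho$ and use the identity $\nabla\rho\cdot\nabla\Delta\rho=\Delta w-|D^2\rho|^2$. Since $D^2\rho$ is bounded, we get almost everywhere
\[
\mathcal Lw:=\Delta w+(m-2)D^2w(e,e)=|D^2\rho|^2-\frac{N-1}{\rho^2}+\mathcal E.
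\]
Now $D^2\rho(e,e)=\mathcal E$, and $\Delta\rho=(N-1)/\rho+\mathcal E$ by \eqref{rho2}. The Cauchy--Schwarz inequality for the trace of $D^2\rho$ on $e^\perp$ gives
\[
|D^2\rho|^2\geq\frac{\big(\Delta\rho-D^2\rho(e,e)\big)^2}{N-1}=\frac{N-1}{\rho^2}+\mathcal E.
\]
As $w\leq0$, it follows that $\mathcal Lw+X\cdot\nabla w-Cw\geq0$ for a bounded vector field $X$ and a constant $C\geq0$. The coefficient matrix of $\mathcal L$ has eigenvalues $1$ and $m-1$. By the strong maximum principle \cite[Theorem 9.6]{GT}, $w\equiv0$ near $x_0$.

\emph{Case 2: $u(x_0)=t$.} Here the equation may degenerate, and we compare fluxes instead. Assume $x_0=0$. Since $\rho(0)=0$ and $|\nabla\rho|\leq1$ on $\{\rho>0\}$, we have $\rho(x)\leq|x|$ near $0$. For small $r$, the divergence theorem gives
\[
\int_{B_r}f(U(\rho))\leq\int_{\partial B_r}|\nabla u|^{m-1}\leq\int_{\partial B_r}k(\rho),\qquad\int_{B_r}f(U(|x|))=\int_{\partial B_r}k(r).
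\]
Near the origin $f\circ U$ is Lipschitz, and $k'\geq c>0$ by \eqref{k}. Subtracting,
\[
c\int_{\partial B_r}(r-\rho)\leq\int_{\partial B_r}\big(k(r)-k(\rho)\big)\leq C\int_{B_r}(|x|-\rho).
\]
So the nonnegative function $\phi(r)=\int_{B_r}(|x|-\rho)$ satisfies $c\phi'\leq C\phi$ and $\phi(0)=0$. Hence it vanishes for small $r$. This means $u(x)=U(|x|)$ near $0$, and equality holds there.
\end{proof}

\begin{prop}\label{sweep}
Let $D$ be a bounded connected open set. Let $u\in C^1(\overline D)$ be positive on $\overline D$ and solve $-\Delta_mu=f(u)$ in $D$. If $\liminf_{t\to+\infty}R(t)=0$, there are $t\geq\max_{\overline D}u$ and $x\in\partial D$ such that $|\nabla u(x)|=W(t,u(x))$.
\end{prop}

\begin{proof}
Let $M_0$ and $M$ be the minimum and the maximum of $u$. Choose $K\geq1$, depending on $u$, such that $|\nabla u|\leq Ku$ in $\overline D$ and $f\leq(KM_0)^{m-1}$ on $[0,M]$. Pick $T\geq M$ with $R(T)<c_K$. By Lemma \ref{survive}, $W(T,s)>Ks$ for all $s\in[M_0,M]$. Therefore the closed set
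\[
\big\{\tau\in[M,T]\,:\,|\nabla u|\leq W(\tau,u)\mbox{ in }\overline D\big\}
\]
contains $T$. Let $t$ be its minimum.

We claim that $|\nabla u|=W(t,u)$ somewhere in $\overline D$. If $t>M$, this follows from the minimality of $t$ and the continuity of $W$. If $t=M$, it holds at a maximum point of $u$, because $W(M,M)=0$. If the point of equality lies on $\partial D$, we are done. Otherwise, by Lemma \ref{smp}, equality holds in $D$, and hence on $\partial D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
We prove slightly more. Instead of monotonicity, assume that for some $L\geq1$
\begin{equation}\label{quasi}
f(s)\leq Lf(b)\qquad\mbox{whenever }0\leq s\leq b\mbox{ and }\lambda f(b)\leq\Lambda b^{m-1}.
\end{equation}
We show that, for every solution $u$ of \eqref{P},
\begin{equation}\label{concl}
R(t)\geq c(\Omega,m,L)\,\lambda^{1/m}\qquad\mbox{for some }t\geq\|u\|_{L^\infty(\Omega)}.
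\end{equation}
Replacing $f$ by $\lambda f$, we may assume $\lambda=1$. Let $D$ be a component of $\{d>\delta\}$ which contains a maximum point of $u$. By Proposition \ref{sweep} there are $t\geq\|u\|_{L^\infty(\Omega)}$ and $x$ with $d(x)=\delta$ such that $|\nabla u(x)|=W(t,u(x))$.

Let $b$ be as in \eqref{b}. By \eqref{quasi}, $f\leq L\Lambda b^{m-1}$ on $[0,b]$. Lemma \ref{reg}, applied to $u/b$ in $B_{\vartheta\delta/2}(x)$, gives $|\nabla u(x)|\leq Cb$. Put $s=u(x)$. Since $s\leq b\leq\Lambda s$, we obtain
\[
W(t,s)\leq Ks,\qquad f\leq(Ks)^{m-1}\quad\mbox{on }[0,s],
\]
where now $K$ depends only on $\Omega$, $m$ and $L$. Lemma \ref{survive} yields \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a) and let $\lambda\geq\lambda_0$. By (A2), the inequality $\lambda f(b)\leq\Lambda b^{m-1}$ implies $b\leq b_0$, with $b_0$ independent of $\lambda$. By (A1) and (A3) there is a constant $L$ such that $f(s)\leq Lf(b)$ for $0\leq s\leq b\leq b_0$. Thus \eqref{quasi} holds with $L$ independent of $\lambda$, and \eqref{concl} gives
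\[
\|u\|_{L^\infty(\Omega)}\leq\sup\big\{t\,:\,R(t)\geq c\,\lambda_0^{1/m}\big\}<+\infty.
\]
This proves (b), which clearly implies (c).

Suppose now that $R$ is finite at arbitrarily large points and that (a) fails. By the continuity of $R$ there are $r>0$ and $t_j\to+\infty$ with $r\leq R(t_j)<+\infty$. The functions $U_{t_j}(R(t_j)|x|)$ solve \eqref{P} in the unit ball with $\lambda=R(t_j)^m\geq r^m$. So (c) fails.

It remains to check the last assertion. If $m\geq N$, the monotonicity of $r^{N-1}k$ gives $|U'|\geq cr^{-(N-1)/(m-1)}$ away from the origin. This function is not integrable at infinity, so $R(t)<+\infty$. If $f(0)>0$, then $k\geq cr$, with the same conclusion. Finally let $m<N$, $f(0)=0$ and $f(t)=o(t^{m^*-1})$. The functional $\int_{B_1}F(|v|)$ is then $C^1$ and sequentially weakly continuous on $W^{1,m}_0(B_1)$. It has a nonnegative maximiser $v_j$ among the radial functions with $\|\nabla v\|_m\leq j$. This function solves $-\Delta_mv_j=\lambda_jf(v_j)$ for some $\lambda_j>0$, and it is bounded \cite{GV}. Hence $R(v_j(0))=\lambda_j^{1/m}$ is finite. Since $\int_{B_1}F(v_j)\to+\infty$, we have $v_j(0)\to+\infty$.
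\end{proof}

\section{Explicit conditions}\label{SecODE}

By Theorem \ref{main}, the two corollaries reduce to estimates for $R(t)$.

\subsection{The case $m<N$}

\begin{proof}[Proof of Corollary \ref{corS}]
Set
\[
\nu=\frac{N-m}{m-1},\qquad\sigma=\frac N\nu,\qquad\mu=\Big(\frac{t^{m-1}}{f(t)}\Big)^{1/m},\qquad A=t\mu^\nu=\Big(\frac{t^\sigma}{f(t)}\Big)^{\nu/m},
\]
and $V(r)=\min\{t,Ar^{-\nu}\}$. Note that $\sigma-m$ has the sign of $m^2-N$, that $m'\sigma=m^*$, and that $\sigma<m^*-1$. By assumption $G$ is nondecreasing, $G(0)=0$ and $G\not\equiv0$. Up to \eqref{key}, the constants depend only on $N$, $m$ and $L$.

\emph{Lower bound.} From \eqref{ode} we get $k\leq Lf(t)r/N$, so $U\geq t/2$ on an interval $[0,c\mu]$. There $f(U)\geq2^{1-m^*}f(t)$. Since $r^{N-1}k$ increases,
\begin{equation}\label{flux}
|U'(r)|\geq cAr^{-\nu-1}\qquad\mbox{for }c\mu\leq r<R(t).
\end{equation}
For $r\leq R(t)/2$ the same monotonicity gives
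\begin{equation}\label{harn}
U(r)\geq\int_r^{2r}|U'|\geq cr|U'(r)|,\qquad\mbox{and hence}\quad U(r)\geq cV(r).
\end{equation}

\emph{Upper bound.} Differentiation shows that
\begin{equation}\label{poh}
P(r):=r^N\Big(\frac{|U'|^m}{m'}+F(U)\Big)-\frac N{m^*}r^{N-1}Uk=\frac N{m^*}\int_0^rG(U)\varrho^{N-1}d\varrho.
\end{equation}
The right-hand side is at least $r^NG(U(r))/m^*$. By \eqref{k}, this inequality can be rewritten as $k'/k-1/r-\sigma U'/U\geq0$. Thus $k/(rU^\sigma)$ is at least its limit $f(t)/(Nt^\sigma)$ at the origin. Integrating,
\[
U(r)\leq t\big(1+c(r/\mu)^{m'}\big)^{-\frac{N-m}m}\leq CV(r).
\]
We also have $F(U)\leq LUf(U)$ and $f(U)\leq NLk/r$. With \eqref{harn} this gives $P(r)\leq Cr^{N-m}U(r)^m$ for $r\leq R(t)/2$. Therefore
\begin{equation}\label{key}
\int_0^rG(cV(\varrho))\varrho^{N-1}d\varrho\leq CA^mr^{-\nu}\qquad\mbox{for }0<r\leq R(t)/2.
\end{equation}
In particular $R(t)$ is finite.

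\emph{Proof of (a).} Suppose that $R(t)\geq2r>0$ along a sequence $t\to+\infty$, with $r$ fixed. By (A2) we have $\mu\to0$. By \eqref{picone} and (A2), $U(r)\leq C$, so $A\leq C$ by \eqref{harn}. We split the integral in \eqref{key} at $\mu$ and use $\mu^N=(A/t)^\sigma$. This gives
\begin{equation}\label{key2}
\frac{G(ct)}{t^\sigma}+\int_{CA}^{ct}\frac{G(s)}{s^{\sigma+1}}\,ds\leq CA^{m-\sigma}.
\end{equation}
In case (ii) we have $\sigma=m$, and \eqref{key2} is a contradiction. In case (iii), $f(t)\leq Ct^{m^*-1}$ gives $A\geq ct^{-1/(m-1)}$. Then $G(ct)\leq Ct^{m^*-m'}$, again a contradiction.

In case (i), \eqref{key2} and $A\leq C$ imply $\int_1^\infty G(s)s^{-\sigma-1}ds<\infty$. Since $G\not\equiv0$, they also imply $A\geq c$. So $f(t)$ is comparable to $t^\sigma$ along the sequence. By monotonicity $f(s)/s^{m^*-1}\to0$, hence $F(s)/s^{m^*}\to0$, as $s\to+\infty$. As $(F/s^{m^*})'=-G/s^{m^*+1}$, we find
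\[
tf(t)\leq m^*F(t)=m^*t^{m^*}\int_t^\infty\frac{G(s)}{s^{m^*+1}}\,ds\leq Ct^\sigma.
\]
This contradicts $f(t)\geq ct^\sigma$. Hence (a) holds in all three cases.

\emph{The examples.} For $f(t)=t^{m^*-1}/\log^\alpha(e+t)$ one has $G(t)\geq ct^{m^*}/\log^{\alpha+1}t$ for large $t$, so the above applies in every dimension. For $f(t)=t^{m^*-1}+t^{q-1}$, $G$ is a positive multiple of $t^q$, which gives the ``if'' part.

Let finally $N<m^2$ and $m\leq q\leq q_0:=m^*-m'$. Then $m<\sigma<q_0$, and $A$ is comparable to $t^{-1/(m-1)}$ for large $t$. If $R(t)\leq1$, we let $r\to R(t)$ in \eqref{flux} and \eqref{poh} and obtain
\[
cA^mR(t)^{-\nu}\leq C\int_0^1\big(V^m+V^{q_0}\big)\varrho^{N-1}d\varrho\leq C\big(A^m+t^{q_0}\mu^N\big)\leq CA^m.
\]
So $R(t)\geq c$ for large $t$. Since $R$ is finite, (b) fails by Theorem \ref{main}.
\end{proof}

\subsection{The case $m=N$}
We use the level $s\in(0,t]$ as independent variable and put
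\[
r(s)=U_t^{-1}(s),\qquad z(s)=r(s)W(t,s),\qquad h(s)=r(s)^Nf(s).
\]
Then $z(t)=h(t)=0$, and \eqref{k} gives
\begin{equation}\label{level}
(\log r)'=-\frac1z,\qquad(z^{N-1})'=-\frac hz,\qquad(z^N)'=-N'h.
\end{equation}
Suppose that $f'/f\leq\gamma$ on an interval $[s_0,t]$, where $\gamma>0$. On this interval
\[
h'=-\frac{Nh}z+\frac{f'}fh\leq\Big(Nz^{N-1}-\frac\gamma{N'}z^N\Big)'.
\]
Integrating from $s$ to $t$, we get the first of the following two inequalities:
\begin{equation}\label{zh}
h\geq Nz^{N-1}\Big(1-\frac{\gamma z}{NN'}\Big),\qquad z(s)\geq\frac{NN'}\gamma\big(1-e^{-\gamma(t-s)/N}\big)\qquad\mbox{on }[s_0,t].
\end{equation}
By \eqref{level} it means $-z'\geq N'-\gamma z/N$, and the second one follows. Both are equalities if $f'/f\equiv\gamma$ on $[s_0,t]$.

\begin{proof}[Proof of Corollary \ref{corN}]
Let $\gamma=\gamma(t)$ and $s_1=t-1/\gamma\geq t/2$. On $[s_1,t]$ we have $f\geq f(t)/e$, so \eqref{ode} gives $r(s_1)^N\leq C\gamma^{1-N}/f(t)$. We use \eqref{zh} on $[t/2,s_1]$, and $z\geq z(t/2)$ on $(0,t/2]$. This yields
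\[
\log\frac{R(t)}{r(s_1)}=\int_0^{s_1}\frac{ds}z\leq\frac{\gamma t}{NN'}+C.
\]
Therefore, with $C$ depending only on $N$,
\begin{equation}\label{RN}
R(t)^N\leq C\,\frac{e^{t\gamma(t)/N'}}{\gamma(t)^{N-1}f(t)}.
\end{equation}
This proves (a) under the second assumption.

Suppose that $\gamma(t)\to0$ and that $R(t)\geq2r_0>0$ along a sequence $t\to+\infty$. By \eqref{picone} and (A2), $U_t(r_0)\leq C$. By \eqref{zh}, $z\geq c/\gamma(t)$ on $(0,t/2]$. Hence $\log2\leq\int_0^{U_t(r_0)}ds/z\to0$, which is absurd.
\end{proof}

\begin{remark}
Since the constant in Theorem \ref{quant} does not depend on $f$, one also gets estimates which are uniform in the exponent. Let $\lambda=1$ and let $\Omega$ be admissible.

If $m=N$ and $f(t)=t^q$ with $q\geq N$, then \eqref{RN} gives $R(t)^N\leq Ce^{2q}t^{N-1-q}$. So $\|u\|_{L^\infty(\Omega)}\leq C(\Omega)$ independently of $q$. For $N=2$ this is the theorem of Kamburov and Sirakov \cite{KS}.

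If $m<N$ and $f(t)=t^{m^*-1-\varepsilon}$ with $\varepsilon>0$ small, then $R(t)\geq c$ and \eqref{key} give $\varepsilon\leq C\mu^\nu$. So all solutions, whatever their energy, satisfy $\|u\|_{L^\infty(\Omega)}\leq C\varepsilon^{-1/m'}$.
\end{remark}

\section{Generalization to entire solutions}\label{SecLiouville}

The same comparison reduces the Liouville property to radial solutions.

\begin{thm}\label{liou}
Let $f$ satisfy (A1), $f(s)=O(s^{m-1})$ as $s\to0$, and $\liminf_{t\to+\infty}R(t)=0$. If $-\Delta_mu=f(u)$ has a bounded positive solution $u$ in $\R^N$, then it has a positive radial one. More precisely, $R(t)=+\infty$ for some $t\geq\sup u$.
\end{thm}

\begin{proof}
Let $M=\sup u$, and suppose that $R$ is finite on $[M,+\infty)$. The function $f(u)/u^{m-1}$ is bounded. By the Harnack inequality \cite{Se} and Lemma \ref{reg}, there is $K\geq1$ such that $|\nabla u|\leq Ku$ in $\R^N$ and $f(s)\leq(Ks)^{m-1}$ on $[0,M]$. Choose $T\geq M$ with $R(T)<c_K$. By Lemma \ref{survive}, $|\nabla u|\leq W(T,u)$. Let $t$ be the least number in $[M,T]$ such that $|\nabla u|\leq W(t,u)$ in $\R^N$.

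Since $R$ is bounded on $[M,T]$ and $r^{N-1}k$ is increasing, $W$ has a positive lower bound on $[M,T]\times(0,M/2]$. So there is $s_0\in(0,M/2]$ such that
\begin{equation}\label{low}
W(\tau,s)>Ks\qquad\mbox{for }\tau\in[M,T],\ 0<s\leq s_0.
\end{equation}
It follows that there are points $x_j$ with $u(x_j)\geq s_0$ and $W(t,u(x_j))-|\nabla u(x_j)|\to0$. Indeed, if $t=M$ we take a maximising sequence. If $t>M$ and there were no such points, we could decrease $t$.

By Lemma \ref{reg}, a subsequence of $u(x_j+\cdot)$ converges in $C^1_{loc}(\R^N)$ to a solution $v$. It is positive, because $v(0)\geq s_0$ and $|\nabla v|\leq Kv$. Moreover $|\nabla v|\leq W(t,v)$, with equality at $0$. By Lemma \ref{smp} equality holds everywhere, so $s_0<v\leq M$ by \eqref{low}. Integrating the equation over $B_r$, we get
\[
|B_r|\min_{[s_0,M]}f\leq(KM)^{m-1}|\partial B_r|,
\]
which is false for large $r$.
\end{proof}

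For subcritical powers, Theorem \ref{liou} and Section \ref{SecODE} give another proof of the Liouville theorems of \cite{GS2,SZ} for bounded solutions. Sufficient conditions for other nonlinearities, in the case $m=2$, can be found in \cite{LZ,QS}.

\section{A counterexample}\label{SecCounter}

The theorem of \cite{Ro} assumes that $f'/f$ has a finite limit. We show that boundedness of $f'/f$ is not enough, even for bounded solutions of an autonomous problem in a ball.

\begin{prop}
Let $m=N$. There is a locally Lipschitz function $f$, with $e^t\leq f(t)\leq e^{3t}$ and $1\leq f'/f\leq3N'$ almost everywhere, such that for every small $\lambda>0$ problem \eqref{P} in the unit ball has a sequence of solutions which is unbounded in $L^\infty$.
\end{prop}

\begin{proof}
Fix a strictly increasing sequence $(a_j)_{j\geq1}$ in $[2,3]$. We take $f=e^g$, where $g$ is continuous and piecewise linear, and $g(0)=0$. Put $t_0=0$. On $[t_{j-1},T_j]$ the slope of $g$ is $1$. From $T_j$ on, the slope is $N'a_j$, up to the point $t_j$ where $g(t_j)=a_jt_j$. We choose $T_j\geq2t_{j-1}+1$ so large that
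\[
\varepsilon_j:=f(T_j)e^{-a_jT_j}\leq\frac1{2T_j},\qquad\int_{T_j}^\infty se^{-(a_{j+1}-a_j)s}ds\leq2^{-j}.
\]
Since $g(s)=s$ on $[0,T_1]$ and $s\leq g(s)\leq a_is$ on $[T_i,T_{i+1}]$, the stated bounds on $f$ hold, and
\begin{equation}\label{int}
\int_0^{T_j}sf(s)e^{-a_js}ds\leq2\qquad\mbox{for all }j.
\end{equation}

Consider $U_{t_j}$, and write $T=T_j$ and $\gamma=N'a_j$. The definition of $t_j$ means that $e^{-\gamma(t_j-T)/N}=\varepsilon_j$. The case of equality in \eqref{zh} gives
\[
z(T)=\frac N{a_j}(1-\varepsilon_j),\qquad r(T)^N=Nz(T)^{N-1}e^{-a_jT}.
\]
Below, the constants are independent of $j$. For $s\leq T$ we have $z(s)\geq z(T)$. Since $T\varepsilon_j\leq1/2$, \eqref{level} gives $r(s)^N\leq Ce^{-a_js}$, and then
\[
z(s)-z(T)\leq C\int_s^Tf(\tau)e^{-a_j\tau}d\tau.
\]
Using $1/z(T)\geq a_j/N$, Fubini's theorem and \eqref{int}, we conclude that
\[
\log R(t_j)=\log r(T)+\int_0^T\frac{ds}{z(s)}\geq-C-C\int_0^T\big(z(s)-z(T)\big)ds\geq-C.
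\]
Thus $R(t_j)\geq c>0$. On the other hand $f'/f=1$ on $[T_j/2,T_j]$, so $R(T_j)\to0$ by \eqref{RN}. By continuity, for every $\lambda\in(0,c^N)$ and all large $j$ there is $\tau_j\in(T_j,t_j)$ with $R(\tau_j)^N=\lambda$. The functions $U_{\tau_j}(\lambda^{1/N}|x|)$ are the required solutions.
\end{proof}

\end{document}
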